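\documentclass[11pt, oneside, a4paper]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ThmInt}{Theorem}
\newtheorem*{DefInt}{Definition}
\newtheorem*{ExInt}{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\sH{\mathscr{H}}
\def\fm{\mathfrak{m}}
\def\eps{\varepsilon}
\def\om{\omega}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}

\title{The tree of generalized rescaling limits: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favre and Gong proved that the generalized rescalings of a sequence of complex rational maps of degree $d\ge2$ form a tree of height at most $2d-2$, and that the number of cycles whose limit is not post-critically finite is bounded in terms of $d$. We give a short proof of their theorem, with the same constants. It uses neither Berkovich spaces nor geometric invariant theory, and involves no induction on scales. Besides elementary algebra, it relies only on the Kraus--Nehari bound for the Schwarzian derivative of a univalent function.
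\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $f=(f_n)$ be a sequence of complex rational maps, all of the same degree $d\ge2$. Even when the sequence diverges in moduli space, some iterate may converge in well-chosen coordinates to a map of degree at least $2$. Such \emph{rescaling limits} appear in the work of Stimson~\cite{St93} and Epstein~\cite{Ep00} on quadratic maps. Kiwi~\cite{Ki15} proved that at most $2d-2$ dynamically independent ones fail to be post-critically finite (PCF), and Arfeux~\cite{Ar17} recast the theory in terms of trees of spheres. A diverging sequence also has a limit of degree $d$ over a non-Archimedean field, see Luo~\cite{Lu22} and Favre--Gong~\cite{FG25}.

In~\cite{FG26}, Favre and Gong unified both kinds of limits through the notion of generalized rescaling, or $g$-rescaling, and showed that $g$-rescalings form a tree whose size is controlled by $d$. The purpose of this paper is to give a direct proof of that result.
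\[\diamond\]
We first recall their statement. Fix a non-principal ultrafilter $\om$ on $\N$. All limits in $n$ are taken along $\om$. A \emph{scale} is a sequence $\eps=(\eps_n)$ in $(0,1]$. We write $\eps\le\eta$ when $\lim\eps_n/\eta_n<\infty$, and identify $\eps$ and $\eta$ when $\eps\le\eta\le\eps$. This is a total order, whose largest element is the trivial scale $(1)$.

We regard $f$ as one rational map over the ultrapower $\sH_0=\C^\N/\om$. A scale $\eps$ gives a normed field $\sH_\eps$, which is $\C$ when $\eps=(1)$ and is non-Archimedean otherwise. Every rational map $F$ over $\sH_0$ has a possibly constant limit $F_\eps$ over $\sH_\eps$, see \S\ref{sec:gen}. Composition is denoted by juxtaposition, and for $M,L\in\PGL(2,\sH_0)$ we write $M\sim_\eps L$ when $(ML^{-1})_\eps$ has degree $1$.

\begin{DefInt}
Let $M_*=(M_i)_{i\in\Z}$ be a sequence in $\PGL(2,\sH_0)$ of period $l\geq 1$, and let $\eps$ be a scale. The pair $(M_*,\eps)$ is a cycle of restricted $g$-rescalings adapted to $f$, or an \emph{adapted cycle} for short, if for all $i$:
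\begin{itemize}
\item[(D1)] $(M_{i+1}fM_i^{-1})_\eps$ is not constant;
\item[(D2)] the \emph{limit} $(M_if^lM_i^{-1})_\eps$ has degree at least $2$, and does not have potential good reduction if $\eps<(1)$.
\end{itemize}
\end{DefInt}

Condition (D2) is also phrased in~\cite{FG26} as positivity of the topological entropy. Put $(M_*,\eps)\le(L_*,\eta)$ when $\eps\le\eta$ and $M_i\sim_\eps L_i$ for all $i$. Two cycles are equivalent when each is below the other. The classes of adapted cycles, which we call vertices, form a poset $\cR_+(f)$. The shift $\sigma_f(M_*,\eps)=(M_{*+1},\eps)$ is an automorphism of this poset with finite orbits. We let $\cR'_+(f)$ be the set of vertices whose limits are not PCF.

As in~\cite[\S5.2]{FG26}, a poset is a simplicial tree when it has a least element and the elements below any given one form a finite chain. By a subtree we mean a possibly empty subset that contains every vertex lying below one of its members.

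\begin{ThmInt}[{Favre--Gong~\cite[Theorem~1]{FG26}}]\label{thm:main}
The following statements hold.
\begin{enumerate}
\item $\cR_+(f)$ is a simplicial tree. Its least element is the fundamental rescaling, which has period $1$ and a limit of degree $d$.
\item Every chain in $\cR_+(f)$ has at most $2d-1$ elements.
\item $\cR'_+(f)$ is a finite subtree of $\cR_+(f)$, and consists of at most $(2d-2)^2+1$ orbits of $\sigma_f$.
\end{enumerate}
\end{ThmInt}

In~\cite{FG26}, the root is analyzed with an inequality on resultants that comes from geometric invariant theory. Every other vertex is then shown to descend from the root through a succession of ``baby'' rescalings, attached to periodic Julia points in Berkovich lines. All three statements are deduced from this description, the last two by induction along the succession. Further inputs include the approximation of Julia points by rigid periodic points~\cite{FRL10} and a lemma of Kiwi on bad directions. Here we compare each limit directly with the sequence it comes from, so that intermediate vertices never have to be constructed.

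For (1), we define the root as in~\cite{FG25,FG26}, by maximizing the normalized resultant; compare~\cite{Ru15}. Its minimality comes down to reading off the coefficients of $F(rz)/r$.

For (2), we keep Gong's idea~\cite{Go25} of bounding the number of scales by the transcendence degree of a field of definition $k$ of $f$. Most of the work in~\cite[\S5.3]{FG26} goes into carrying $k$ through the successive babies, and it ends with a normalization by three periodic points. We observe that one such normalization suffices: three preperiodic points of any limit lift to preperiodic points of $f$, and these are algebraic over $k$.

For (3), we attach a critical point of $f$ to each non-PCF cycle, as in~\cite{Ki15}, and we compare two cycles sharing a critical point as in~\cite[\S6.5]{FG26}. The difficulty is to find this critical point, because a lift of a critical point of the limit need not follow its orbit.

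\begin{ExInt}
The maps $f_n(z)=z^2+1+\frac1{n(z-1)}$ converge to $z^2+1$, which has the critical orbit $0,1,2,5,\dots$. The orbit of the critical point of $f_n$ near $0$ begins, in the limit, with $0,1,1$. However, the two critical points of $f_n$ near $1$ have critical values tending to $2$.
\end{ExInt}

We therefore lift critical \emph{values}. Theorem~\ref{thm:values} says that every critical value of a non-constant limit $F_\eps$ is the limit of a critical value of $F$. It plays the role of~\cite[Lemma~4.2]{Ki15}, and we prove it at all scales at once by raising the Kraus--Nehari inequality to the power $\eps_n$. Applied to a high iterate, it produces the required critical point.

Our argument does not give the description of the edges of the tree by Berkovich periodic points. For this, for limits of degree $1$, and for the applications to quadratic maps, we refer to~\cite{FG26}.
\[\diamond\]
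Section~\ref{sec:gen} sets up limits at a given scale. The root is treated in Section~\ref{sec:root}, and the number of scales is bounded in Section~\ref{sec:scales}. Section~\ref{sec:pcf} deals with critical orbits and ends with the proof of Theorem~\ref{thm:main}.

%%%%%%%%%%%%
\section{Generalities}\label{sec:gen}

This section contains standard facts on reduction modulo the maximal ideal of a valuation ring. Compare~\cite{De05} and~\cite[\S\S1.2 and~2.2]{FG26}.

\subsection{Scales and their fields}
The field $\sH_0$ is algebraically closed, and contains $\C$ as the field of constant sequences. For $z=(z_n)\in\sH_0$ and a scale $\eps$, set
\[
|z|_\eps=\lim|z_n|^{\eps_n}\in[0,\infty],\qquad
\cO_\eps=\{|z|_\eps<\infty\},\qquad \fm_\eps=\{|z|_\eps=0\}.
\]
Then $\cO_\eps$ is a valuation ring of $\sH_0$ containing $\C$, with maximal ideal $\fm_\eps$. Its residue field $\sH_\eps=\cO_\eps/\fm_\eps$ is thus algebraically closed of characteristic $0$. We denote the quotient map by $z\mapsto z_\eps$. The function $|\cdot|_\eps$ induces a norm on $\sH_\eps$, which is non-trivial since $|(e^{1/\eps_n})|_\eps=e$, and is non-Archimedean when $\eps<(1)$. Changing the representative of the scale raises this norm to a positive power.

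Writing $\eps_n\log|z_n|=(\eps_n/\eta_n)\,\eta_n\log|z_n|$, we get
\begin{align}
\fm_\eps\subset\fm_\eta\quad&\text{if }\eps\le\eta,\label{eq:ideals}\\
|z|_\eps=1\quad&\text{if }\eps<\eta\text{ and }0<|z|_\eta<\infty.\label{eq:units}
\end{align}

A finite family $(a_i)$ in $\sH_0$ is \emph{normalized} if $\max_i|a_{i,n}|=1$ for $\om$-almost all $n$. Any non-zero family can be normalized by dividing it by one of its members, namely one that has the largest modulus for $\om$-almost all $n$. At every scale $\eps$, a normalized family lies in $\cO_\eps$ and has non-zero image in $\sH_\eps$. Any proportional family with these two properties differs from it by a unit of $\cO_\eps$. In particular, we obtain a surjection $z\mapsto z_\eps$ from $\P^1(\sH_0)$ to $\P^1(\sH_\eps)$.

\subsection{Limits of rational maps}
A rational map $F$ of degree $D$ over $\sH_0$ is represented by a sequence $(F_n)$ of complex maps of degree $D$. Write $F=[P:Q]$, with $P,Q$ homogeneous of degree $D$ and their coefficients jointly normalized. The limit $F_\eps$ is obtained from $[P_\eps:Q_\eps]$ by cancelling common factors. The common zeros of $P_\eps$ and $Q_\eps$ are the \emph{holes} of $F$ at scale $\eps$. There are $D-\deg F_\eps$ of them, counted with multiplicity, and
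\begin{equation}\label{eq:eval}
F(z)_\eps=F_\eps(z_\eps)\quad\text{whenever $z_\eps$ is not a hole.}
\end{equation}
Every rational map $g$ over $\sH_\eps$ has a \emph{lift}, that is, a map $H$ over $\sH_0$ with $H_\eps=g$ and $\deg H=\deg g$. Indeed, one can lift the coefficients of $g$ arbitrarily to $\cO_\eps$, and the resultant remains non-zero.

\begin{lemma}\label{lem:basic}
Let $F,G$ be rational maps over $\sH_0$, and let $\eps\le\eta$ be scales.
\begin{enumerate}
\item If $F_\eps$ is not constant, then $(GF)_\eps=G_\eps F_\eps$.
\item If $F_\eps=G_\eps$, then $F_\eta=G_\eta$. The same holds for points of $\P^1(\sH_0)$.
\item We have $\deg F_\eta\le\deg F_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:eval}, the two maps in (1) agree outside a finite set. For (2), take normalized forms $F=[P:Q]$ and $G=[R:S]$. The equality $F_\eps=G_\eps$ means that $PS-QR$ has its coefficients in $\fm_\eps$, so~\eqref{eq:ideals} applies. Points are the case of constant maps. For (3), let $H$ be a lift of $F_\eps$. By (2), $\deg F_\eta=\deg H_\eta\le\deg H=\deg F_\eps$.
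\end{proof}

We have $M\sim_\eps L$ if and only if $ML^{-1}\in\PGL(2,\cO_\eps)$, so $\sim_\eps$ is an equivalence relation. By (3), $M\sim_\eta L$ implies $M\sim_\eps L$ for all $\eps\le\eta$. By (1), if $M\sim_\eps L$ and $(MFM^{-1})_\eps$ is not constant, then $(LFL^{-1})_\eps$ is its conjugate by $(LM^{-1})_\eps$.

For a map $g=[P:Q]$ of degree $D\ge1$ over a normed field, let $|\Res(g)|$ be the norm of the resultant of $P$ and $Q$, once these are scaled so that their largest coefficient has norm $1$. It is bounded from above in terms of $D$. Over a non-Archimedean field, $g$ has \emph{good reduction} if $|\Res(g)|=1$, and \emph{potential good reduction} if some M\"obius conjugate of $g$ has good reduction. Since the resultant is a polynomial in the coefficients, $F$ has no hole at scale $\eps$ if and only if $\lim|\Res(F_n)|^{\eps_n}>0$, and then
\begin{equation}\label{eq:res}
|\Res(F_\eps)|=\lim|\Res(F_n)|^{\eps_n}.
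\end{equation}

%%%%%%%%%%%%
\section{The root of the tree}\label{sec:root}

In this section, we recall the definition of the fundamental rescaling and show that it lies below every vertex. Set
\[
\rho_n=\sup_{M\in\PGL(2,\C)}|\Res(Mf_nM^{-1})|,\qquad
\eps_{\star,n}=\frac1{\max\{1,-\log\rho_n\}},
\]
and choose $M_{\star,n}$ such that $|\Res(M_{\star,n}f_nM_{\star,n}^{-1})|\ge\rho_n/2$. The \emph{fundamental rescaling} is the pair $(M_\star,\eps_\star)$, viewed as a cycle of period $1$.

\begin{thm}\label{thm:root}
The cycle $(M_\star,\eps_\star)$ is adapted, its limit has degree $d$, and it is the least element of $\cR_+(f)$.
\end{thm}

In particular, its class does not depend on the choice of $M_\star$, and is the one defined in~\cite[\S4.3]{FG26}. We rely on the next lemma. It is a version for the ring $\cO_\eps$ of the well-known fact that a map with good reduction has only one repelling type II fixed point.

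\begin{lemma}\label{lem:rigid}
Suppose that $F$ has no hole at scale $\eps$, and let $A\in\PGL(2,\sH_0)$. If $\deg(AFA^{-1})_\eps\ge2$, then $A\in\PGL(2,\cO_\eps)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
We have $\rho_n^{\eps_{\star,n}}\ge1/e$, with equality when $\eps_{\star,n}<1$. Hence $G=M_\star fM_\star^{-1}$ has no hole at scale $\eps_\star$, and $G_{\eps_\star}$ has degree $d$. Suppose that $\eps_\star<(1)$. By lifting the conjugating map, we can write any conjugate of $G_{\eps_\star}$ as $(LGL^{-1})_{\eps_\star}$. Then~\eqref{eq:res} gives
\[
|\Res((LGL^{-1})_{\eps_\star})|\le\lim\rho_n^{\eps_{\star,n}}=1/e.
\]
Thus $G_{\eps_\star}$ does not have potential good reduction, and $(M_\star,\eps_\star)$ is adapted in all cases.

Now let $(L_*,\eta)$ be an adapted cycle of period $l$, and put $\eps=\min\{\eta,\eps_\star\}$. By Lemma~\ref{lem:basic}, the map $G^l$ has no hole at scale $\eps_\star$, hence none at scale $\eps$, and $(L_if^lL_i^{-1})_\eps$ has degree at least $2$. Lemma~\ref{lem:rigid}, applied to $F=G^l$ and $A=L_iM_\star^{-1}$, gives $L_i\sim_\eps M_\star$ for all $i$.

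It remains to rule out $\eta<\eps_\star$. In that case $\eps=\eta$, so the limits of $(L_*,\eta)$ are conjugate to $(G^l)_\eta$. This map has good reduction, by~\eqref{eq:units} applied to the resultant of a normalized form of $G^l$. This contradicts (D2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Represent $A$ by a matrix over $\cO_\eps$ with one entry equal to $1$. Row and column operations give $A=UBV$, where $U,V\in\PGL(2,\cO_\eps)$ and $B(z)=z/r$ for some non-zero $r\in\cO_\eps$. Conjugating by $U$ or $V$ preserves the degree of a non-constant limit, so we may assume that $A=B$. Suppose by contradiction that $r\in\fm_\eps$.

Write $F=\sum p_jz^j/\sum q_jz^j$ in normalized form. Then
\[
AFA^{-1}(z)=\frac{F(rz)}r=\frac{p_0+p_1rz+p_2r^2z^2+\cdots}{q_0r+q_1r^2z+\cdots}.
\]
Normalize this fraction by dividing by one of its coefficients $s$. Since $0$ is not a hole of $F$, one of $p_0,q_0$ is a unit of $\cO_\eps$. Hence $r/s\in\cO_\eps$ and $r^2/s\in\fm_\eps$. Only the terms $p_0$, $p_1rz$ and $q_0r$ can therefore survive in the limit, and $\deg(AFA^{-1})_\eps\le1$, a contradiction.
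\end{proof}

%%%%%%%%%%%%
\section{The number of adapted scales}\label{sec:scales}

We now show that the limit of any adapted cycle can be written using a field of definition of $f$, and deduce the following bound.

\begin{thm}\label{thm:scales}
At most $2d-2$ non-trivial scales occur among the adapted cycles of $f$.
\end{thm}

A \emph{marking} of a rational map $g$ is a triple of distinct points $(p,q,s)$ such that $g(s)=q$ and $g(q)=g(p)=p$.

\begin{lemma}\label{lem:marking}
Every rational map of degree at least $2$ over an algebraically closed field of characteristic $0$ has a marking. If $\deg F_\eps\ge2$, then every marking of $F_\eps$ is the limit of a marking of $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Conjugating $f$ over $\sH_0$ does not change the scales that occur, so we may assume that $(\infty,0,1)$ is a marking of $f$. Then
\[
f(z)=\frac{(z-1)(z^{d-1}+u_{d-2}z^{d-2}+\dots+u_0)}{z\,(v_{d-2}z^{d-2}+\dots+v_0)}.
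\]
The algebraic closure $k\subset\sH_0$ of the field generated over $\C$ by the $u_j$ and $v_j$ has transcendence degree at most $2d-2$ over $\C$.

We claim that for each adapted cycle $(M_*,\eps)$ with $\eps<(1)$, there exists $a\in k$ such that $1<|a|_\eps<\infty$. Let $l$ be the period. By Lemma~\ref{lem:marking}, the map $M_0f^lM_0^{-1}$ has a marking whose three points have distinct limits at scale $\eps$. Its image under $M_0^{-1}$ is a marking of $f^l$. This marking lies in $\P^1(k)$ because $k$ is algebraically closed, so some $L\in\PGL(2,k)$ sends it to $(\infty,0,1)$. The M\"obius map $M_0L^{-1}$ has at most one hole, and sends $\infty,0,1$ to points with distinct limits. By~\eqref{eq:eval} its limit is not constant, that is, $L\sim_\eps M_0$.

It follows that $(Lf^lL^{-1})_\eps$ is conjugate to a limit of the cycle, so it does not have good reduction. Now $Lf^lL^{-1}$ has a normalized form with coefficients in $k$. Its limit is therefore defined over the subfield $k_\eps\subset\sH_\eps$ which is the image of $k\cap\cO_\eps$. If the norm were trivial on $k_\eps$, this limit would have good reduction. This proves the claim.

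Suppose that the scales $\eps^1<\dots<\eps^m<(1)$ occur, and choose $a_i\in k$ with $1<|a_i|_{\eps^i}<\infty$. It suffices to show that $a_1,\dots,a_m$ are algebraically independent over $\C$. Take a non-zero $\alpha\in\Z^m$, and let $i$ be the least index with $\alpha_i\ne0$. By~\eqref{eq:units}, the monomial $a^\alpha=\prod a_j^{\alpha_j}$ satisfies
\[
|a^\alpha|_{\eps^i}=|a_i|_{\eps^i}^{\alpha_i}\ne1.
\]
By~\eqref{eq:units} again, $|a^\alpha|_{(1)}$ is $0$ or $\infty$. Now suppose that a non-empty finite sum $\sum c_\alpha a^\alpha$ with $c_\alpha\in\C^*$ vanishes. Normalize the family of its monomials by dividing by one of them, say $a^\beta$. The quotients $a^{\alpha-\beta}$ with $\alpha\ne\beta$ are bounded, so they tend to $0$. Taking the limit gives $c_\beta=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marking}]
A map $g$ of degree $D\ge2$ has $D+1\ge3$ fixed points, counted with multiplicity. A point $p$ with $g^{-1}(p)=\{p\}$ is a critical point of multiplicity $D-1$. There are thus at most two such points, and each is a simple fixed point. Hence some fixed point $p$ has a preimage $q\ne p$, and any preimage $s$ of $q$ completes a marking.

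Next, let $R$ be a homogeneous polynomial in $z_0,z_1$ over $\cO_\eps$ with $R_\eps\ne0$. It is a product of normalized linear forms and of a scalar, which must be a unit of $\cO_\eps$. Thus every zero of $R_\eps$ is the limit of a zero of $R$. Let $F=[P:Q]$ be normalized, with $\deg F_\eps\geq 2$. Taking $R=z_1P-z_0Q$, we see that every fixed point of $F_\eps$ is the limit of a fixed point of $F$. Taking $R=w_1P-w_0Q$ for a normalized point $w=[w_0:w_1]$, we see that every point of $F_\eps^{-1}(w_\eps)$ is the limit of a point of $F^{-1}(w)$. We can therefore lift $p$, $q$ and $s$ in turn.
\end{proof}

%%%%%%%%%%%%
\section{Critical orbits and non-PCF vertices}\label{sec:pcf}

We first show that an infinite critical orbit of a limit is eventually followed by a critical orbit of the sequence. Both the connectedness and the finiteness of $\cR'_+(f)$ follow from this.

\subsection{Lifting critical values}
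Let $S\phi=(\phi''/\phi')'-\frac12(\phi''/\phi')^2$ denote the Schwarzian derivative. We use the following classical consequence of the area theorem, due to Kraus~\cite{Kr32} and Nehari~\cite{Ne49}: \emph{if $\phi$ is meromorphic and injective on the disk of center $w\in\C$ and radius $R$, then $|S\phi(w)|\le6/R^2$.}

\begin{thm}\label{thm:values}
Let $F$ be a rational map over $\sH_0$ whose limit $g=F_\eps$ is not constant. Then every critical value of $g$ is the limit of a critical value of $F$.
\end{thm}

\begin{proof}
Let $a$ be a critical point of $g$. List the $2\deg F-2$ critical values of $F_n$, with repetitions, as $v_{j,n}$. Each sequence $v_j=(v_{j,n})$ is a critical value of $F$. After composing $F$ on both sides with elements of $\PGL(2,\C)$, we may assume that $a$, $g(a)$ and all the $v_{j,\eps}$ are different from $\infty$. Then the $v_{j,n}$ are finite for $\om$-almost all $n$.

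Let $z\in\C$ be neither a pole nor a critical point of $F_n$, and set $R=\min_j|F_n(z)-v_{j,n}|$. If $R>0$, then $F_n$ has an inverse branch $\phi$ on the disk of center $F_n(z)$ and radius $R$, with $\phi(F_n(z))=z$. The chain rule gives $S\phi(F_n(z))=-SF_n(z)/F_n'(z)^2$. The Kraus--Nehari bound now yields
\begin{equation}\label{eq:nehari}
|SF_n(z)|\,\min_j|F_n(z)-v_{j,n}|^2\le6\,|F_n'(z)|^2,
\end{equation}
and this also holds when $R=0$.

Write $F=P/Q$ in normalized affine form, and set $W=P'Q-PQ'$. As $g$ is not constant, $Q_\eps$ and $W_\eps$ are non-zero. The functions $F$, $F'$ and $SF$ are given by universal polynomials in $P$, $Q$ and their derivatives, divided by $(QW)^2$. The same formulas in $P_\eps,Q_\eps$ give $g$, $g'$ and $Sg$. Take $x\in\sH_\eps$ with $Q_\eps(x)W_\eps(x)\ne0$, and represent it by a sequence $(z_n)$. Then the sequences $F_n(z_n)$, $F'_n(z_n)$ and $SF_n(z_n)$ represent $g(x)$, $g'(x)$ and $Sg(x)$. Evaluating~\eqref{eq:nehari} at $z_n$, raising it to the power $\eps_n\le1$ and taking the limit, we obtain
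\[
|Sg(x)|\,\min_j|g(x)-v_{j,\eps}|^2\le6\,|g'(x)|^2
\]
for all but finitely many $x\in\sH_\eps$.

Since the norm of $\sH_\eps$ is non-trivial, we can let $x$ tend to $a$. The right-hand side tends to $0$. If $m\ge2$ is the local degree of $g$ at $a$, then $Sg$ has a pole at $a$ with leading term $\frac{1-m^2}{2(x-a)^2}$, so $|Sg(x)|\to\infty$. Therefore $g(a)=v_{j,\eps}$ for some $j$.
\end{proof}

Let us say that a sequence $(w_t)_{t\ge0}$ in $\P^1(\sH_0)$ \emph{wanders at scale $\eps$} if the sequence of limits $(w_t)_\eps$ takes each value only finitely many times. This property passes to subsequences, and is unaffected by adding or removing finitely many terms. Moreover:
\begin{itemize}
\item[(W1)] a sequence that wanders at scale $\eta$ wanders at every scale $\eps\le\eta$;
\item[(W2)] if $(w_t)$ wanders at scale $\eps$, then its image under a rational map $G$ wanders at scale $\eps$ if and only if $G_\eps$ is not constant.
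\end{itemize}
The first fact follows from Lemma~\ref{lem:basic}~(2). The second follows from~\eqref{eq:eval}, since $(w_t)_\eps$ eventually avoids the holes of $G$.

\begin{cor}\label{cor:wander}
If $g=F_\eps$ has degree at least $2$ and is not PCF, then the orbit of some critical point of $F$ wanders at scale $\eps$.
\end{cor}

\begin{proof}
Let $a$ be a critical point of $g$ with infinite orbit. Choose $N\ge1$ such that no $g^t(a)$ with $t\ge N$ is a hole of $F$. The point $g^N(a)$ is a critical value of $g^N=(F^N)_\eps$. By Theorem~\ref{thm:values}, it is the limit of a critical value $v$ of $F^N$, and $v$ lies in the orbit of a critical point of $F$. By~\eqref{eq:eval}, we have $F^t(v)_\eps=g^{N+t}(a)$ for all $t\ge0$, and these points are pairwise distinct.
\end{proof}

\subsection{The subtree of non-PCF vertices}
We first check that $\cR'_+(f)$ is well defined and $\sigma_f$-invariant. Denote by $V(g)$ the set of critical values of $g$, and by $\cP(g)=\bigcup_{t\ge1}V(g^t)$ its post-critical set. The finiteness of $\cP(g)$ is unchanged by conjugation and iteration. By (D1) and Lemma~\ref{lem:basic}~(1), the limits of a cycle at two consecutive indices have the form $gh$ and $hg$. The chain rule gives $\cP(hg)\subset V(h)\cup h(\cP(gh))$, and symmetrically. Hence being PCF depends neither on the index nor on the cycle representing a vertex.

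\begin{thm}\label{thm:subtree}
Every vertex lying below an element of $\cR'_+(f)$ belongs to $\cR'_+(f)$.
\end{thm}

\begin{proof}
Let $(M_*,\eps)\le(L_*,\eta)$ be adapted cycles, the second one non-PCF. Let $m$ be a common multiple of their periods, and set $F=L_0f^mL_0^{-1}$. Then $F_\eta$ is not PCF, and $F_\eps$ is conjugate to an iterate of a limit of $(M_*,\eps)$. We must show that $F_\eps$ is not PCF.

Let $H$ be a lift of $F_\eps$. By Lemma~\ref{lem:basic}~(2), we have $H_\eta=F_\eta$. By Corollary~\ref{cor:wander} and (W1), the map $H$ has a critical point $c$ whose orbit wanders at scale $\eps$. Now $H$ has no hole at scale $\eps$. The Jacobian determinant of a normalized form of $H$ therefore reduces to that of $F_\eps$, so $c_\eps$ is critical for $F_\eps$. By~\eqref{eq:eval}, its orbit $F_\eps^t(c_\eps)=H^t(c)_\eps$ is infinite.
\end{proof}

For a critical point $c\in\P^1(\sH_0)$ of $f$, let $\cC_c$ be the set of vertices having a representative $(M_*,\eps)$ such that the sequence $(M_tf^t(c))_{t\ge0}$ wanders at scale $\eps$.

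\begin{thm}\label{thm:chains}
Each $\cC_c$ is a chain, and each $\sigma_f$-orbit in $\cR'_+(f)$ meets one of these chains.
\end{thm}

\begin{proof}
Let $(M_*,\eps)$ and $(L_*,\eta)$ be two representatives as in the definition of $\cC_c$, with $\eps\le\eta$. Let $m$ be a common multiple of their periods, and fix $0\le i<m$. The sequence $(L_if^{i+jm}(c))_{j\ge0}$ wanders at scale $\eta$, hence at scale $\eps$. Its image under $M_iL_i^{-1}$ also wanders at scale $\eps$. By (W2), we get $M_i\sim_\eps L_i$. Thus $(M_*,\eps)\le(L_*,\eta)$.

Now let $(M_*,\eps)$ be a non-PCF adapted cycle of period $l$. Apply Corollary~\ref{cor:wander} to $M_0f^lM_0^{-1}$. We get a critical point $c'$ of $f^l$ such that, with $w_t=M_tf^t(c')$, the sequence $(w_{jl})_{j\ge0}$ wanders at scale $\eps$. We have
\[
w_{i+1+jl}=M_{i+1}fM_i^{-1}(w_{i+jl}).
\]
By (D1) and (W2), each sequence $(w_{i+jl})_{j\ge0}$ with $0\le i<l$ wanders at scale $\eps$, and so does the whole sequence $(w_t)$. By the chain rule, $c=f^i(c')$ is critical for $f$ for some $0\le i<l$. Since $M_{t+i}f^t(c)=w_{t+i}$, the vertex $\sigma_f^i(M_*,\eps)$ belongs to $\cC_c$.
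\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Two comparable vertices with the same scale are equal. By Theorem~\ref{thm:scales}, at most $2d-1$ scales occur, including the trivial one. This proves (2).

Suppose that $(M_*,\eps)$ and $(M'_*,\eps')$ both lie below $(L_*,\eta)$, with $\eps\le\eps'$. Then $M_i\sim_\eps L_i\sim_\eps M'_i$ for all $i$, so $(M_*,\eps)\le(M'_*,\eps')$. The vertices below a given one thus form a chain, which is finite by (2). Together with Theorem~\ref{thm:root}, this proves (1).

Finally, $\cR'_+(f)$ is a subtree by Theorem~\ref{thm:subtree}. There are at most $2d-2$ chains $\cC_c$. Adding the root to one of them gives a chain, so each contains at most $2d-2$ vertices other than the root. By Theorem~\ref{thm:chains}, the set $\cR'_+(f)$ consists of at most $(2d-2)^2+1$ orbits of $\sigma_f$. Each orbit is finite, and (3) follows.\qed

\end{document}
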